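\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}
\newtheorem{Problem}{Problem}
\def\inv{^{-1}}
\def\Ga{\Gamma}
\def\bV{\mathbf V}
\def\bU{\mathbf U}
\def\Fp{\mathbb F_p}
\def\onto{\twoheadrightarrow}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}

\title[Hall varieties and arboreous varieties]{Hall varieties, arboreous varieties and the Ribes--Zalesski{\u\i}-Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bV$ be a variety of finite solvable groups. We prove that products of $\bV$-extendible subgroups of free groups are always pro-$\bV$-closed if and only if $\bV$ is locally extensible. The same holds for every variety which is not generated by groups with trivial solvable radical. We also show that a variety of solvable groups is Hall if and only if it is freely indexed, and we construct a Hall variety of metanilpotent $\{2,3\}$-groups which is not arboreous. In the associated topology, the free group of rank $3$ has two finitely generated closed subgroups whose product is not closed.
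\end{abstract}

\maketitle

\section{Introduction}
Ribes and Zalesski{\u\i} \cite{RZ} proved that a product $H_1\cdots H_n$ of finitely generated subgroups of a free group $F$ is closed in the profinite topology. Auinger and Steinberg \cite{geometry} extended this to the pro-$\bV$-topology of every \emph{arboreous} variety $\bV$ of finite groups, the factors now being $\bV$-extendible subgroups. Auinger \cite{revisited} extended it further to arboreous formations. In both papers examples are obtained from an algebraic condition, local extensibility, by means of the implications
$$\text{locally extensible}\ \Longrightarrow\ \text{arboreous}\ \Longrightarrow\ \text{Hall}.$$
Here being Hall is the case $n=1$ of the product theorem. Whether these implications can be reversed was asked in \cite{geometry,power,supersolvable}, and again in Problems 2 and 3 of \cite{revisited}. For supersolvable groups all three conditions coincide, and they coincide with being \emph{freely indexed}; see \cite{supersolvable,Shusterman} and the discussion in \cite{AB}. Auinger and Bors \cite{AB} found arboreous formations, even solvable ones, which are not locally extensible. As far as we know, the first implication has remained undecided for varieties, and the second for varieties as well as formations.

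We decide both for varieties of solvable groups, where the outcome is
$$\text{locally extensible}\ \Longleftrightarrow\ \text{arboreous}\ \Longrightarrow\ \text{Hall}\ \Longleftrightarrow\ \text{freely indexed}$$
and the middle implication is strict. The first equivalence (Theorem \ref{main}) turns the sufficient condition of \cite{geometry,revisited} into a classification: products of extendible subgroups are always closed if and only if every $G\in\bV$ admits a prime $p$ with $C_p\wr G\in\bV$. This is proved for all varieties which are not generated by groups with trivial solvable radical. For the remaining varieties the question is left open. The strictness of the middle implication (Theorem \ref{example}) answers Problem 2 of \cite{revisited} in full, for varieties and hence for formations. It shows that ``arboreous'' cannot be weakened to ``Hall'', or to ``freely indexed'', in the product theorem.

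Section \ref{prelim} recalls the definitions and introduces graded modules, which generalize the base group of $C_p\wr G$. In Section \ref{classification} we show that a Hall variety of solvable groups contains enough graded modules, and that in an arboreous one these can be replaced with regular modules. Section \ref{construction} presents the example; of Section \ref{classification} it uses only Proposition \ref{gradedHall}. The method of constellations is taken from \cite{geometry,revisited}. The idea of testing the Hall property by deleting one edge of a Cayley graph is from \cite{supersolvable}.

\section{Graphs, varieties, and graded modules}\label{prelim}
Groups are finite unless they are free or profinite. They act on the right, and $x^y=y\inv xy$. The solvable radical of $G$ is $\Rad(G)$, and $C_p\wr G$ is the regular wreath product. A \emph{variety} is a class of finite groups closed under subgroups, quotients and finite direct products. Throughout, $\bV$ is a non-trivial variety.

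Let $A$ be a finite alphabet with $|A|\ge2$ and let $F$ be the free group on $A$. The value of $w\in F$ in an $A$-generated group $G$ is $[w]_G$. Between $A$-generated groups, $L\onto G$ denotes the morphism which respects the letters. The Cayley graph $\Ga(G)$ has vertex set $G$ and, for $g\in G$ and $a\in A$, an edge $(g,a)$ from $g$ to $ga$. Paths may traverse edges in either direction. If $\Delta$ is a connected subgraph containing $1$, then $H(\Delta)\le F$ is the group of labels of closed paths at $1$ in $\Delta$.

A finitely generated subgroup of $F$ is \emph{$\bV$-extendible} if its core graph embeds in a finite complete graph whose transition group is in $\bV$. This holds for $H(\Delta)$ whenever $G\in\bV$, and for every finitely generated pro-$\bV$-closed subgroup \cite{MSW}. Let $\widehat{F_\bV}$ be the pro-$\bV$-completion of $F$. The following conditions are understood to hold for all alphabets. The variety $\bV$ is
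\begin{itemize}
\item \emph{Hall} if every $\bV$-extendible subgroup of $F$ is pro-$\bV$-closed;
\item \emph{arboreous} if the Cayley graph of $\widehat{F_\bV}$ is tree-like, that is, any two vertices lie in a smallest closed connected subgraph;
\item \emph{freely indexed} if every open subgroup of index $n$ in $\widehat{F_\bV}$ has rank $n(|A|-1)+1$;
\item \emph{locally extensible} if for every $A$-generated $G\in\bV$ there is a simple group $S$ such that $G^{A,S}$ is in $\bV$; here $G^{A,S}$ is the largest $A$-generated extension of a direct power of $S$ by $G$.
\end{itemize}

A \emph{constellation} of $G$ is a triple $(\Xi,g,\Theta)$, where $\Xi$ and $\Theta$ are connected subgraphs of $\Ga(G)$ containing $1$ and $g$, and these two vertices lie in different components of $\Xi\cap\Theta$. A group $L\onto G$ \emph{dissolves} it if $[u]_L\neq[v]_L$ whenever $u$ labels a path $1\to g$ in $\Xi$ and $v$ labels a path $1\to g$ in $\Theta$. We shall use these known results.

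\begin{Thm}\label{known}
\begin{enumerate}
\item $\bV$ is arboreous if and only if for every $A$ and every $A$-generated $G\in\bV$ some $L\in\bV$ with $L\onto G$ dissolves all constellations of $G$ \cite[Proposition 4.1]{revisited}.
\item $\bV$ is arboreous if and only if the product of any two $\bV$-extendible subgroups is pro-$\bV$-closed. In that case so is every finite product of such subgroups \cite[Theorems 3.5 and 3.9]{revisited}.
\item Locally extensible varieties are arboreous \cite[Corollary 4.7]{revisited}, and freely indexed varieties are Hall \cite[Corollary 3.13]{supersolvable}.
\end{enumerate}
\end{Thm}

Let $M$ be a module for a group $N$. A \emph{cocycle} is a map $\delta:N\to M$ with $\delta(uv)=\delta(u)v+\delta(v)$. It is \emph{principal} if $\delta(u)=w(u-1)$ for some $w\in M$. Its zero set is the stabilizer of $0$ in the affine action $m\mapsto mu+\delta(u)$. Its restriction to the centralizer $C_N(M)$ is an $N$-equivariant homomorphism. Two standard facts about a solvable group $N$ are needed; see \cite[Chapter A]{DH}.
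\begin{enumerate}
\item[(S1)] If $W$ is an irreducible $\Fp N$-module, then every cocycle $N\to W$ which vanishes on $C_N(W)$ is principal.
\item[(S2)] Let $S$ be a maximal subgroup of $N$ with core $D$. Then $N/D$ has a unique minimal normal subgroup $W=P/D$. It is elementary abelian, $P=C_N(W)$, and $S/D$ is a complement to $W$. Taking the $W$-component gives a cocycle $\delta:N\to W$ with zero set $S$ and with $\delta(u)=uD$ for $u\in P$.
\end{enumerate}

\begin{Lemma}\label{sections}
\begin{enumerate}
\item If $M$ is an abelian normal section of $L\in\bV$, then $M\rtimes L\in\bV$.
\item Let $M$ be an $\Fp L$-module with $M\rtimes L\in\bV$, and let $\pi:L\onto G$ be an epimorphism with kernel $R$. If $R$ fixes a vector $v$ and the $|G|$ vectors $vy$, with $y$ in a transversal of $R$, are linearly independent, then $C_p\wr G\in\bV$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) If $M$ is a normal subgroup, then $M\rtimes L$ is isomorphic to $\{(u,v)\in L\times L\mid uM=vM\}$. In general $M$ is a normal subgroup of a quotient $L/D$, and $M\rtimes L$ embeds in $(M\rtimes L/D)\times L$.

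(2) The vectors $vy$ span a submodule $M_0$ which is the regular module of $G$. Hence $C_p\wr G\cong(M_0\rtimes L)/R$.
\end{proof}

A \emph{$G$-graded module in $\bV$} consists of an epimorphism $\pi:L\onto G$ and a non-zero $\Fp L$-module $M=\bigoplus_{g\in G}M_g$, for some prime $p$, such that
$$M_gy=M_{g\pi(y)}\quad(g\in G,\ y\in L)\qquad\text{and}\qquad M\rtimes L\in\bV.$$
If $C_p\wr G\in\bV$, then $\Fp G$ is such a module. Conversely, by Lemma \ref{sections}(2),
\begin{equation}\label{fixed}
\text{if $\ker\pi$ fixes a non-zero vector of $M_1$, then $C_p\wr G\in\bV$.}
\end{equation}

\section{Separability and graded modules}\label{classification}
\subsection{Being Hall and being freely indexed}
We begin with a sufficient condition which does not require solvability.

\begin{Prop}\label{gradedHall}
If there is a $G$-graded module in $\bV$ for every $G\in\bV$, then $\bV$ is freely indexed and Hall.
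\end{Prop}
\begin{proof}
Let $G\in\bV$ be $A$-generated and let $(L,\pi,M)$ be a $G$-graded module in $\bV$. Choose preimages of the letters in $L$, so that $F$ and $\mathcal G=\widehat{F_\bV}$ act on $M$. As $M\rtimes L\in\bV$, every map $A\to M$ extends to a unique continuous cocycle of $\mathcal G$.

Let $\mathcal N$ be the kernel of $\mathcal G\onto G$. The module $M$ is coinduced from the $\mathcal N$-module $M_1$. By Shapiro's lemma, $\dim H^1-\dim H^0$ has the same value for $(\mathcal G,M)$ and for $(\mathcal N,M_1)$. This means that
$$(|A|-1)\dim M=\dim Z^1(\mathcal N,M_1)-\dim M_1\le(d(\mathcal N)-1)\dim M_1,$$
where $d$ denotes the rank. So $d(\mathcal N)\ge|G|(|A|-1)+1$. Schreier's inequality gives equality, first for all open normal subgroups and then for all open subgroups containing them. Thus $\bV$ is freely indexed.

The Hall property now follows from Theorem \ref{known}(3), but a direct argument is short. Fix an edge $e=(g,a)$ of $\Ga(G)$ and a vector $0\ne m\in M_{ga}$. Let $\delta:F\to M$ be the cocycle which maps $a$ to $m$ and the other letters to $0$. Each occurrence of $a^{\pm1}$ in a word $u$ contributes one non-zero homogeneous term to $\delta(u)$. This term lies in $M_{[u]_G}$ exactly if, at that occurrence, the path from $1$ labelled $u$ traverses $e$. So the component of $\delta(u)$ in $M_{[u]_G}$ is zero if the path avoids $e$, and non-zero if it traverses $e$ exactly once. This component depends only on the image of $u$ in $M\rtimes L$. Therefore a word of the second kind is not in the pro-$\bV$-closure of the set of words of the first kind.

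It follows that $F$ is residually $\bV$. Otherwise, a shortest non-trivial word which is trivial in all $A$-generated members of $\bV$ would label a simple circuit in some $\Ga(G)$, and could be separated from $1$.

Now let $H$ be extendible, with core graph contained in a complete graph with transition group $T\in\bV$, and let $w\notin H$ be reduced. If $w$ moves the base point, then $T$ separates $w$ from $H$. If not, the path labelled $w$ uses an edge outside the core graph. Choose $G\in\bV$ with $G\onto T$ in which the prefixes of $w$ have distinct values. In $\Ga(G)$ the path labelled $w$ traverses some lift $e$ of that edge exactly once, whereas the reduced words in $H$ avoid $e$. Hence $H$ is closed.
\end{proof}

For the converse we study the following situation. Let $G\neq1$ and $E\in\bV$. Let $E_0\le E$, let $\pi:E_0\onto G\times G$ be an epimorphism with kernel $R$, and let $R\le X\le E$. For $k\in G\times G$ the subgroup $X_k=X^y$, where $\pi(y)=k$, does not depend on the choice of $y$. Set
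\begin{equation}\label{NU}
N=\langle X_k\mid k\in G\times G\rangle,\qquad U=\langle X_k\mid k\ne1\rangle .
\end{equation}
Note that $R\le U$ and that $E_0$ normalizes $N$. Let $E_1=\pi\inv(G\times1)$; it maps onto $G$ with kernel $R$.

\begin{Prop}\label{core}
Suppose that $N$ is solvable and $U\ne N$. Then there is a prime $p$ for which at least one of the following holds.
\begin{enumerate}
\item $C_p\wr G\in\bV$.
\item There is a $G$-graded $\Fp E_1$-module in $\bV$ whose component $W$ of degree $1$ has this property: the action of $R$ on $W$ extends to $N$, and some cocycle $N\to W$ vanishes on $U$ but not on $X$.
\end{enumerate}
\end{Prop}
\begin{proof}
We may assume that $E=NE_0$. Let $S$ be a maximal subgroup of $N$ containing $U$; then $X\not\le S$. For $g\in G$ let $S_g=S^y$, where $\pi(y)=(g,1)$. This is well defined since $R\le S$. Let $W_g=P_g/D_g$ and $\delta_g:N\to W_g$ be attached to $S_g$ as in (S2), and let $p$ be the prime dividing $|W_g|$. Then
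\begin{equation}\label{support}
\delta_g\text{ vanishes on }X_k\iff k\ne(g,1).
\end{equation}
Assume that $C_p\wr G\notin\bV$. Put $Y_h=\langle X_{(g,h)}\mid g\in G\rangle$ and $N_0=\langle Y_h\mid h\ne1\rangle$.

We first show that every vector of $W_g$ fixed by $N_0$ is fixed by $N$. As $W_g$ is a chief factor of $N$, Clifford's theorem shows that it embeds, as an $N$-module, in an abelian chief factor $M$ of $E$. By Lemma \ref{sections}(1), $M\rtimes E\in\bV$. Suppose that $v\in M$ is fixed by $N_0$ but not by $Y_1$. Since $R\le N_0$, we may define $v_h=vy$ where $\pi(y)=(1,h)$. The vector $v_h$ is fixed by $Y_j$ for $j\ne h$, and is moved by some $z_h\in Y_h$. Applying $z_h-1$ to a linear relation among the $v_j$ shows that the coefficient of $v_h$ is zero. So the $v_j$ are linearly independent. Lemma \ref{sections}(2), applied to $\pi\inv(1\times G)$, gives $C_p\wr G\in\bV$, contrary to assumption.

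Conjugation makes $\mathbf W=\bigoplus_gW_g$ a module for $NE_1$, and it is $G$-graded as an $E_1$-module. Let $P=\bigcap_gP_g$. The map
$$P\to\mathbf W,\qquad u\mapsto(\delta_g(u))_g=(uD_g)_g$$
is an $NE_1$-equivariant homomorphism. If it is onto, then $\mathbf W$ is a normal section of $NE_1$, so that $\mathbf W\rtimes E_1\in\bV$. Then (2) holds with $W=W_1$ and the cocycle $\delta_1$.

Suppose that it is not onto. The $N$-module $\mathbf W$ is semisimple. Hence there are $h\in G$ and $N$-homomorphisms $\varphi_g:W_g\to W_h$, with $\varphi_h$ bijective, such that the cocycle
$$\eta=\sum_{g\in G}\varphi_g\circ\delta_g:N\to W_h$$
vanishes on $P$. We claim that $\eta$ vanishes on $P_h=C_N(W_h)$. If not, it maps $P_h$ equivariantly onto $W_h$, so $N/P$ has a chief factor which is $N$-isomorphic to $W_h$. By the Jordan--H\"older theorem, some $N/P_g$ then has such a chief factor. Being abelian, this factor centralizes itself, and therefore $P_h$ properly contains $P_g$. That is impossible, because $P_g$ and $P_h$ are conjugate in $E$.

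By (S1) there is now $w\in W_h$ with $\eta(u)=w(u-1)$ for all $u\in N$. By (\ref{support}), $\eta$ vanishes on $N_0$. So $w$ is fixed by $N_0$, hence by $N$, and $\eta=0$. But on $X_{(h,1)}$ the cocycle $\eta$ agrees with $\varphi_h\circ\delta_h$, which is not zero there. This contradiction completes the proof.
\end{proof}

\begin{Thm}\label{Hallsolvable}
For a variety $\bV$ of solvable groups the following are equivalent:
\begin{enumerate}
\item $\bV$ is Hall;
\item $\bV$ is freely indexed;
\item for every $G\in\bV$ there is a $G$-graded module in $\bV$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Proposition \ref{gradedHall} and Theorem \ref{known}(3), only (1)$\Rightarrow$(3) needs proof. We may assume that $G\ne1$, since $\bV$ contains some $C_p$. Let $A=A_0\cup\{t\}$, where $A_0$ generates $G\times G$ and the new letter $t$ has value $1$. Let $\Delta$ be $\Ga(G\times G)$ without the loop $(1,t)$. The group $H(\Delta)$ is closed and does not contain $t$. So there is an $A$-generated $E\in\bV$ with $E\onto G\times G$ such that $[t]_E$ is not in the image of $H(\Delta)$.

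Let $E_0=\langle A_0\rangle\le E$, let $R$ be the kernel of $E_0\onto G\times G$, and let $X=\langle R,t\rangle$. The group $U$ of (\ref{NU}) is generated by $R$ and the elements $t^y$ with $y\in E_0\setminus R$. It is therefore contained in the image of $H(\Delta)$. Thus $U\ne N$, and either alternative of Proposition \ref{core} provides a $G$-graded module in $\bV$.
\end{proof}

\subsection{The converse of the product theorem}
In view of (\ref{fixed}), we need a fixed vector of $R$ in the module $W$ of Proposition \ref{core}. It will come from a minimal choice of $E_0$ and $X$.

\begin{Lemma}\label{minimal}
Let $X$ be solvable and let $R$ be a nilpotent subgroup. Suppose that $X$ has a normal subgroup $X_0\ne X$ which contains every proper subgroup of $X$ that contains $R$. Let $W$ be an $\Fp X$-module which admits a non-zero cocycle $\delta:X\to W$ vanishing on $R$. Then $R$ fixes a non-zero vector of $W$.
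\end{Lemma}
\begin{proof}
Let $\overline W$ be an irreducible quotient of the submodule generated by $\delta(X)$. The induced cocycle $\overline\delta:X\to\overline W$ is not zero. Let $P=C_X(\overline W)$. The submodule $\overline\delta(P)$ is either $0$ or $\overline W$.

If $\overline\delta(P)=0$, then (S1) gives $w\ne0$ with $\overline\delta(u)=w(u-1)$, and $R$ fixes $w$. If $\overline\delta(P)=\overline W$, then $P$ induces all translations in the affine action on $\overline W$. As $\overline W$ is irreducible, this action is primitive. The stabilizer of $0$ is thus a maximal subgroup containing $R$, so it is $X_0$. A normal point stabilizer of a transitive action acts trivially. Hence $R$ acts trivially on $\overline W$.

In both cases $W$ has a trivial composition factor as an $R$-module. By Maschke's theorem the space of fixed vectors of $O_{p'}(R)$ in $W$ is not zero. Since $R$ is nilpotent, it acts on this space as a $p$-group, and so it fixes a non-zero vector.
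\end{proof}

\begin{Thm}\label{main}
Let $\bV$ be a variety which is not generated by groups with trivial solvable radical; for instance, let $\bV$ be any non-trivial variety of solvable groups. The following are equivalent:
\begin{enumerate}
\item for every $G\in\bV$ there is a prime $p$ with $C_p\wr G\in\bV$;
\item $\bV$ is locally extensible;
\item $\bV$ is arboreous;
\item in every finitely generated free group, the product of any two $\bV$-extendible subgroups is pro-$\bV$-closed;
\item in every finitely generated free group, every finite product of $\bV$-extendible subgroups is pro-$\bV$-closed.
\end{enumerate}
\end{Thm}
\begin{proof}
The group $G^{A,C_p}$ embeds in $(\Fp G)^A\rtimes G$ (see \cite[Section 2.3]{AB}), hence in a direct power of $C_p\wr G$. So (1) implies (2). By Theorem \ref{known}, (2) implies (3), and (3), (4) and (5) are equivalent. It remains to deduce (1) from (3). Suppose that $\bV$ is arboreous and that $G\in\bV$ satisfies $C_p\wr G\notin\bV$ for all $p$. Then $G\ne1$.

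Let $\bV_1$ be the variety generated by the members of $\bV$ with trivial solvable radical, and choose $Q\in\bV\setminus\bV_1$. Take disjoint alphabets $A_0$ and $A_1$ generating $G\times G$ and $Q$, respectively. Then $A=A_0\cup A_1$ generates $(G\times G)\times Q$, whose elements we write as $(k,q)$. Define two subgraphs of its Cayley graph:
\begin{itemize}
\item $\Xi$ consists of all $A_0$-edges and the $A_1$-edges at the vertices $(1,q)$;
\item $\Theta$ consists of all $A_0$-edges and the $A_1$-edges at the vertices $(k,q)$ with $k\ne1$.
\end{itemize}
Both are connected. The components of $\Xi\cap\Theta$ have the vertex sets $(G\times G)\times\{q\}$. So $(\Xi,(1,q),\Theta)$ is a constellation for every $q\ne1$. By Theorem \ref{known}(1), some $A$-generated $E\in\bV$ with $E\onto(G\times G)\times Q$ dissolves all of them.

The subgroup $\langle A_1\rangle$ of $E$ maps onto $Q$. Its quotient by $\langle A_1\rangle\cap\Rad(E)$ embeds in $E/\Rad(E)$, and so belongs to $\bV_1$. As $Q\notin\bV_1$, there is $\tau\in\langle A_1\rangle\cap\Rad(E)$ with non-trivial image in $Q$.

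Let $E_0$ be minimal among the subgroups of $\langle A_0\rangle\le E$ which map onto $G\times G$. The kernel $R$ of $E_0\onto G\times G$ lies in the Frattini subgroup of $E_0$, so it is nilpotent. The image of $R$ in $Q$ is trivial. Let $X$ be minimal among the subgroups of $\langle R,\tau\rangle$ which contain $R$ and have non-trivial image in $Q$. Let $X_0$ be the kernel of $X\to Q$. By minimality, $X_0$ contains every proper subgroup of $X$ that contains $R$.

Define $N$ and $U$ by (\ref{NU}). Then $N\le R\,\Rad(E)$ is solvable. Suppose that $U\ne N$. Alternative (1) of Proposition \ref{core} is excluded by the choice of $G$. In alternative (2), the cocycle vanishes on $R$ but not on $X$, so $R$ fixes a non-zero vector of $W$ by Lemma \ref{minimal}. Then $C_p\wr G\in\bV$ by (\ref{fixed}), which is again excluded. Therefore $U=N$, and in particular $X\le U$.

Choose $\gamma\in X\setminus X_0$. Its image is $(1,q)$ for some $q\ne1$. Every element of $\langle R,\tau\rangle$ is the value of a product of words over $A_1$ and of words over $A_0$ which are trivial in $G\times G$. Read from a vertex with first coordinate $k$, such a product uses $A_1$-edges only at vertices with first coordinate $k$, and it ends at such a vertex. Taking $k=1$, we see that $\gamma$ is the value of a path $1\to(1,q)$ in $\Xi$.

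On the other hand, $\gamma\in U$ is a product of elements $y\inv xy$ with $x\in X$ and $y\in E_0\setminus R$. Write $y$ as a word over $A_0$, and $x$ as above. Read from a vertex with first coordinate $1$, the word $y\inv xy$ uses $A_1$-edges only over the image of $y\inv$, which is not $1$. It ends at a vertex with first coordinate $1$. So $\gamma$ is also the value of a path $1\to(1,q)$ in $\Theta$. Thus $E$ does not dissolve $(\Xi,(1,q),\Theta)$, a contradiction.
\end{proof}

\begin{Rmk}
The implication (3)$\Rightarrow$(2) fails for formations of solvable groups \cite{AB}. So closure under subgroups, which was used throughout, cannot be dispensed with.
\end{Rmk}

The hypothesis on $\bV$ served only to make $N$ solvable. We have not been able to remove it, and Problem 3 of \cite{revisited} is reduced for varieties to the following case.

\begin{Problem}
Let $\bV$ be an arboreous variety which is generated by groups with trivial solvable radical. Must $\bV$ be locally extensible?
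\end{Problem}

\section{Constructing a Hall variety which is not arboreous}\label{construction}
We look for a variety which has graded modules for all of its members, but no regular module for one of them. The construction rests on a family of $2$-groups.

Let $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$ be the quaternion group. For $d\ge3$ let $B_d$ be the group of affine transformations of the quaternions over $\mathbb Z/2^d$ generated by
$$x:h\mapsto hi,\qquad y:h\mapsto hj+1.$$
Taking linear parts gives an epimorphism $B_d\onto Q_8$. Its kernel consists of translations, so it is abelian.

\begin{Lemma}\label{Bd}
\begin{enumerate}
\item Every proper subgroup of $B_d$ has abelian image in $Q_8$, and hence is metabelian.
\item The second derived subgroup $B_d''$ has an element of order $2^{d-2}$.
\item The group $B=B_3$ is not metabelian, and its exponent divides $8$.
\end{enumerate}
\end{Lemma}
\begin{proof}
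(1) The $2$-group $B_d$ is $2$-generated and $Q_8$ is not cyclic. So the kernel of $B_d\onto Q_8$ lies in the Frattini subgroup. Proper subgroups thus have proper images, and these are cyclic.

(2) We have $x^2:h\mapsto-h$ and $y^2:h\mapsto-h+1+j$. So $s=x^2y^2$ is the translation by $1+j$, and $[s,x^2]$ is the translation by $-2(1+j)$. The linear part of $[x,y]$ is $-1$. Hence $[[s,x^2],[x,y]]\in B_d''$ is the translation by $4(1+j)$.

(3) By (2), $B''\ne1$. Translations in $B$ have order dividing $8$. Every other element has linear part $-1$ or has a square with linear part $-1$, and so has order $2$ or $4$.
\end{proof}

For a group $J$ let $J^8$ be the subgroup generated by all eighth powers. Let $\bU$ be the class of all $\{2,3\}$-groups $G$ which have a normal Sylow $3$-subgroup $P$ and satisfy these two conditions:
\begin{enumerate}
\item[(U1)] $G/P$ has an abelian normal subgroup whose quotient lies in the variety generated by $Q_8$;
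\item[(U2)] $C_P(J^8)\le C_P(J'')$ for every $2$-subgroup $J$ of $G$.
\end{enumerate}

\begin{Lemma}
$\bU$ is a variety of metanilpotent groups which contains all $3$-groups and all the groups $B_d$.
\end{Lemma}
\begin{proof}
Only the closure properties of (U2) require comment. It clearly passes to subgroups. In a direct product, the two centralizers are the products of the corresponding centralizers for the projections of $J$. Finally, every $2$-subgroup of a quotient of $G$ is the image of a $2$-subgroup $J$ of $G$. Since the action is coprime, the centralizer of $J^8$ in the image of $P$ is the image of $C_P(J^8)$.
\end{proof}

If $J$ is not metabelian, then (U2) is satisfied by any $J$-module in which $J^8$ has no non-zero fixed vector. We obtain such modules as tensor products with factors of rapidly growing exponent.

\begin{Prop}\label{Ugraded}
For every $G\in\bU$ there is a $G$-graded module in $\bU$.
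\end{Prop}
\begin{proof}
Let $G$ be $A$-generated, and let $\theta_1,\dots,\theta_m$ be all homomorphisms $F\to Q_8$. Put $e_1=8|G|$. Given $e_r$, use Lemma \ref{Bd}(2) to choose a group $T_r$ among the $B_d$ such that
$$Y_r=\langle u^{e_r}\mid u\in T_r''\rangle\ne1,$$
and put $e_{r+1}=e_r|T_r|$. The regular $\mathbb F_3T_r$-module is faithful and semisimple. So there is an irreducible $\mathbb F_3T_r$-module $W_r$ on which $Y_r$ acts non-trivially. As $Y_r$ is normal in $T_r$, it fixes no non-zero vector of $W_r$.

Lift each $\theta_r$ to a homomorphism $F\to T_r$, and let $L$ be the image of $F$ in $G\times T_1\times\dots\times T_m$. Then $L\in\bU$. The $L$-module
$$M=\mathbb F_3G\otimes W_1\otimes\dots\otimes W_m$$
is $G$-graded, with $M_g=g\otimes W_1\otimes\dots\otimes W_m$. We have to show that $M\rtimes L\in\bU$.

Let $P_L$ be the Sylow $3$-subgroup of $L$. Then $M\rtimes P_L$ is a normal Sylow $3$-subgroup of $M\rtimes L$, and (U1) holds. In (U2) we may assume that $J\le L$, by Sylow's theorem, and that $J''\neq1$. The centralizer of $J^8$ in $M\rtimes P_L$ is $C_M(J^8)\rtimes C_{P_L}(J^8)$, and $L$ satisfies (U2). It is therefore enough to prove that $C_M(J^8)=0$.

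We claim that $J$ projects onto some $T_r$. Suppose not. By Lemma \ref{Bd}(1), the projection of $J$ to each $T_r$ is metabelian and has abelian image in $Q_8$. So every element of $J'$ is the value of a word which is killed by all $\theta_r$, that is, of a law of $Q_8$. By (U1), the values of these laws in $G/P$ lie in an abelian subgroup. Hence the image of $J$ in $G/P$ is metabelian. As $J$ is a $2$-group, its projection to $G$ is metabelian too. All projections of $J''$ are now trivial, contrary to $J''\ne1$.

Let $r$ be the largest index for which $J$ projects onto $T_r$, and let
$$Y=\langle u^{e_r}\mid u\in J''\rangle\le J^8.$$
The projections of $Y$ to $G$ and to $T_s$ with $s<r$ are trivial, because the orders of these groups divide $e_r$. The projections to $T_s$ with $s>r$ are trivial by Lemma \ref{Bd}(1). The projection to $T_r$ is $Y_r$. So, as a $Y$-module, $M$ is a direct sum of copies of $W_r$, and $C_M(J^8)\le C_M(Y)=0$.
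\end{proof}

Condition (U2) fails in $C_3\wr B$, and $C_2\wr C_3$ has no normal Sylow $3$-subgroup. So no wreath product $C_p\wr(B\times C_3)$ lies in $\bU$, and by Theorem \ref{main} the variety $\bU$ is not arboreous. The following argument shows this directly and exhibits a product which is not closed.

Let $A=\{x,y,t\}$. Regard $B\times C_3$ as $A$-generated, with $x$ and $y$ the given generators of $B$, and with $t$ mapped to a generator $c$ of $C_3$. Let $\Xi$ and $\Theta$ be the subgraphs of $\Ga(B\times C_3)$ which contain all edges labelled $x$ or $y$, and in addition the $t$-edges at the vertices with first coordinate equal to $1$ (for $\Xi$) or different from $1$ (for $\Theta$). Then $(\Xi,(1,c),\Theta)$ is a constellation.

\begin{Thm}\label{example}
The variety $\bU$ is freely indexed and Hall, but not arboreous. In the free group on $\{x,y,t\}$, the finitely generated subgroups $H=H(\Xi)$ and $K=H(\Theta)$ are pro-$\bU$-closed, while $tx\inv t\inv x$ belongs to the pro-$\bU$-closure of $HK$ but not to $HK$.
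\end{Thm}
\begin{proof}
By Propositions \ref{Ugraded} and \ref{gradedHall}, $\bU$ is freely indexed and Hall. So the extendible subgroups $H$ and $K$ are closed. Put $v=x\inv tx$. The labels of the paths $1\to(1,c)$ in $\Xi$ and in $\Theta$ form the cosets $Ht$ and $Kv$, respectively. These cosets are disjoint, since a reduced word in both would label a path $1\to(1,c)$ in $\Xi\cap\Theta$. Hence $tv\inv\notin HK$.

Now let $L\in\bU$ be $A$-generated with $L\onto B\times C_3$, and let $P$ be its Sylow $3$-subgroup. Let $J$ be a Sylow $2$-subgroup of $\langle x,y\rangle\le L$. It maps onto $B$, and $R=J^8$ has trivial image in $B\times C_3$. Let $\tau\in P$ be the $3$-part of $[t]_L$; its image is $(1,c)$. The $3$-group $P_1=\langle\tau^u\mid u\in R\rangle$ is normalized by $R$. By coprime action,
$$P_1=[P_1,R]\,C_{P_1}(R),$$
and $[P_1,R]$ has trivial image in $B\times C_3$. So some $\gamma\in C_{P_1}(R)$ has image $(1,c)$. Since $\gamma\in\langle R,t\rangle$, it is the value of a path $1\to(1,c)$ in $\Xi$.

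Choose $z\in J''$ with non-trivial image in $B$, and write it as a word in $x$ and $y$. By (U2), $\gamma=z\inv\gamma z$. The right-hand side is the value of a path $1\to(1,c)$ which uses $t$-edges only over the image of $z\inv$, and which therefore runs in $\Theta$. Thus $Ht$ and $Kv$ have a common value in $L$. It follows that $[tv\inv]_L$ lies in the image of $HK$. Such groups $L$ are cofinal among the $A$-generated members of $\bU$, so $tv\inv$ lies in the closure of $HK$. By Theorem \ref{known}(2), $\bU$ is not arboreous.
\end{proof}

The number of primes and the Fitting length of this example are as small as possible, because Hall varieties of supersolvable groups are arboreous \cite{supersolvable}.

There is also a consequence for finite monoids. Let $\mathbf J$ be the pseudovariety of $\mathcal J$-trivial monoids, and let $\mathbf P\bV$ be the pseudovariety generated by the power monoids of the groups in $\bV$. Write $*$ for the semidirect product and $\circ_m$ for the Mal'cev product. One always has $\mathbf P\bV\subseteq\mathbf J*\bV\subseteq\mathbf J\circ_m\bV$. The first inclusion is an equality if and only if $\bV$ is Hall \cite{power}, and the second if and only if $\bV$ is arboreous \cite{geometry}; see also \cite[Section 5]{Almeida}.

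\begin{Cor}
$\mathbf P\bU=\mathbf J*\bU\subsetneq\mathbf J\circ_m\bU$.
\end{Cor}

Finally, for Hall varieties the extendible subgroups are exactly the finitely generated closed ones. So Theorem \ref{main} also determines the Hall varieties of solvable groups for which products of finitely generated closed subgroups are always closed. Our methods do not decide whether this property can occur for a variety which is not Hall and for which $F$ is residually $\bV$. That is Problem 1 of \cite{revisited} in the case of varieties.

\begin{thebibliography}{99}
\bibitem{Almeida} J.~Almeida, \emph{Pseudovarieties of semigroups}, arXiv:2503.22546.
\bibitem{revisited} K.~Auinger, \emph{The geometry of profinite graphs revisited}, arXiv:1501.00839.
\bibitem{AB} K.~Auinger and A.~Bors, \emph{Formations of finite groups with the M.~Hall property}, arXiv:1803.04684.
\bibitem{geometry} K.~Auinger and B.~Steinberg, \emph{The geometry of profinite graphs with applications to free groups and finite monoids}, Trans. Amer. Math. Soc. \textbf{356} (2004), 805--851.
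\bibitem{power} K.~Auinger and B.~Steinberg, \emph{On power groups and embedding theorems for relatively free profinite monoids}, Math. Proc. Cambridge Philos. Soc. \textbf{138} (2005), 211--232.
\bibitem{supersolvable} K.~Auinger and B.~Steinberg, \emph{Varieties of finite supersolvable groups with the M.~Hall property}, Math. Ann. \textbf{335} (2006), 853--877.
\bibitem{DH} K.~Doerk and T.~Hawkes, \emph{Finite Soluble Groups}, de Gruyter, Berlin, 1992.
\bibitem{MSW} S.~Margolis, M.~Sapir and P.~Weil, \emph{Closed subgroups in pro-$\mathbf V$ topologies and the extension problem for inverse automata}, Internat. J. Algebra Comput. \textbf{11} (2001), 405--445.
\bibitem{RZ} L.~Ribes and P.~A.~Zalesski{\u\i}, \emph{On the profinite topology on a free group}, Bull. London Math. Soc. \textbf{25} (1993), 37--43.
\bibitem{Shusterman} M.~Shusterman, \emph{Schreier's formula for prosupersolvable groups}, arXiv:1609.02680.
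\end{thebibliography}

\end{document}
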